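\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\newtheorem{asm}{Assumption}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Op}{Op}
\newcommand{\Hilbert}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\EEE}{\mathbb{E}}
\newcommand{\RRR}{\mathbb{R}}
\newcommand{\TTT}{\mathbb{T}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\negl}{\mathrm{negl}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title{Macroscopic Histories of Arbitrary Wave Functions for Local Random Hamiltonians}
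\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a closed quantum system of $N^d$ cells on a lattice, with weak time-independent random couplings between neighboring cells, and take the energy profile $\mu$ as its macro state. Earlier results on macroscopic behavior under random Hamiltonians concern typical initial states or typical times. We determine, on the diffusive time scale, the macroscopic histories of \emph{all} wave functions, including those tuned to the realization of the Hamiltonian. As $N\to\infty$, the macroscopic observables at different times commute in operator norm, and their joint spectrum consists exactly of the solutions of $\partial_t\mu=\mathrm{sgn}(t-t_*)\Delta\mu$ with a single turning time $t_*$. This gives a second law without exceptional states: once the Boltzmann entropy has increased, the profile follows the heat equation. The theorem holds in a weak coupling regime in which each cell has at least of the order of $N\log N$ qubits. The proof attaches an arrow of time to each cell and shows that, in every state, these arrows align.

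\medskip

\noindent Key words: second law; quantum Boltzmann entropy; dynamical typicality; heat equation; strong convergence of random matrices.
\end{abstract}

\section{Introduction}

The subject of this paper is a closed quantum system with very many degrees of freedom, whose wave function evolves unitarily under a Hamiltonian $H$. In von Neumann's picture \cite{vN}, a macro state is given by coarse-grained values of commuting macroscopic observables, and its Boltzmann entropy is the logarithm of the dimension of the associated subspace. One would like to know through which macro states the system can pass, in which order, and how fast.

Teufel, Tumulka, and Vogel \cite{TTV} approach this question by taking $H$ to be a random matrix. They stress that a realistic $H$ must force energy to travel through space on the way to equilibrium, and they imitate this by a band structure. We impose the spatial structure directly. Our system is a lattice of cells, each with many energy levels, and only neighboring cells interact.

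\subsection{Typical Wave Functions and Typical Times}

Two kinds of statements are known. The first says that the macro state is the equilibrium one, or has stable statistics, at \emph{most} times \cite{vN,GLMTZ,TTVa,TTV}. This can hold for every initial state if $H$ satisfies eigenstate thermalization, which is now available for wide random band matrices \cite{YY,ER}. It says nothing about the stretches of time spent out of equilibrium.

The second kind, dynamical typicality, describes those stretches for \emph{most} initial states in a macro space, or for initial states chosen independently of $H$ \cite{TTVa,TTV}. Erd\H{o}s, Henheik, and Vogel \cite{EHV} computed the relaxation in block models with two and three macro spaces. Igelspacher and Tumulka \cite{IT} confirmed, in several simple models, versions of the statement that the entropy predominantly increases. For chains of cells with weak random couplings, energy diffusion was predicted, and tested numerically, by Michel, Mahler, and Gemmer \cite{MMG} and by Chalker and Hahn \cite{CH}. Our model is a variant of theirs.

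\subsection{Arbitrary Wave Functions}

The heat equation cannot hold for all wave functions. If a typical state of low entropy is evolved backwards in time, one obtains a state whose entropy is about to decrease. Such states depend on $H$, and typicality arguments discard them. It is then natural to suppose that the discarded states can do more or less anything.

We prove that in our model they can do only one thing. Up to superposition, every wave function follows the time-reversed heat equation until some time $t_*$ and the heat equation afterwards. The profile is continuous at $t_*$, and $t_*$ is the same everywhere in space. Conversely, each such history occurs. Thus no wave function relaxes and then departs from equilibrium again on the diffusive time scale, and none has opposite arrows of time in two parts of the system. We are not aware of an earlier classification of this kind for an interacting many-body system.

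The mechanism is as follows. For large cells, a coupling matrix acts as the sum of an operator that puts a record of a collision on top of a stack and its adjoint, which removes the top record. Each cell then has an \emph{age}, the time since its top record was made. Negative ages are possible; they describe collisions that are about to be undone. But a record of positive age is never removed, and it blocks everything beneath it. Collisions spread this blocking from cell to cell much faster than heat diffuses.

Several ingredients have precedents. Monotone families of incoming and outgoing subspaces come from Lax--Phillips theory \cite{LP}, and Lemma~\ref{lem:compare} uses a positive commutator as in Kato \cite{Kato}. The weak coupling limit goes back in rigorous form to Davies \cite{Davies}, and the resulting exchange process is of Kipnis--Marchioro--Presutti type \cite{KMP}. The ``fresh indices'' of Section~\ref{sec:stack} are adapted from the path-recording oracle of Ma and Huang \cite{MH}. Approximate Toeplitz relations are used as a route to norm convergence in \cite{Shl,BKNPW}.

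\subsection{Contents}

Section~\ref{sec:model} introduces the model and Section~\ref{sec:main} states the results. In Section~\ref{sec:stack} we replace $H$ by a deterministic operator acting on stacks. In Section~\ref{sec:arrows} we construct the local arrows of time, and in Section~\ref{sec:sync} we show that they align. Section~\ref{sec:proofs} completes the proofs.

\section{Setting and Prior Results}\label{sec:model}

Fix $d\geq1$, and let $\Lambda=(\mathbb Z/N\mathbb Z)^d$ and $n=N^d$. A \emph{bond} $b=\{x,y\}$ is a pair of nearest neighbors. The Hilbert space is $\Hilbert=\bigotimes_{x\in\Lambda}\mathbb C^q$, where $q=K^2$ is a square. We write $[q]=\{1,\dots,q\}$.

Fix a probability density $\rho$ supported in $[0,1]$, the density of states of a cell. We require that $\sqrt\rho\in C^2(\RRR)$ and that, for some $p>0$, the ratio $\rho(a)/(a(1-a))^p$ is bounded above and away from zero on $(0,1)$. An example is $\rho(a)\propto a^6(1-a)^6$. Let $h_x$ act on cell $x$ as $\mathrm{diag}(\varepsilon_1,\dots,\varepsilon_q)$, where $\varepsilon_j\in[0,1]$ and $\int_0^{\varepsilon_j}\rho=j/q$. For $b=\{x,y\}$ put $h_b=h_x+h_y$.

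Fix a smooth $\chi:\RRR\to[0,1]$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. For $\delta>0$ let
\be
\kappa(E)=\min\{E,2-E\},\qquad \gamma(E)=\chi(\kappa(E)/\delta)^4,\qquad
v(E)=\frac{\chi(\kappa(E)/\delta)}{\bigl(2\pi(\rho*\rho)(E)\bigr)^{1/4}},
\ee
with $v=0$ outside $(0,2)$.

\begin{asm}\label{asm:H}
The Hamiltonian is
\be\label{H}
H=\sum_x h_x+\lambda\sum_b v(h_b)\,G_b\,v(h_b),
\ee
where $\lambda>0$ and the $G_b$ are independent GUE matrices on the two cells of $b$, with entries of variance $q^{-2}$.
\end{asm}

The factor $v$ gives the matrix elements the dependence on the density of states that is familiar from the eigenstate thermalization ansatz \cite{Sred}. It is cut off within distance $2\delta$ of the spectral edges.

\begin{defn}\textbf{Macroscopic observables and entropy.}\\
For a continuous real function $\varphi$ on $\TTT^d=(\RRR/\mathbb Z)^d$ and a macroscopic time $t\in\RRR$, let
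\be\label{M}
M_\varphi=\frac1n\sum_x\varphi(x/N)\,h_x,\qquad M_\varphi(t)=e^{isH}M_\varphi e^{-isH}\quad\text{with } s=2N^2\lambda^{-2}t.
\ee
A \emph{profile} is a measurable function $\mu:\TTT^d\to[0,1]$, and $\langle\varphi,\mu\rangle=\int\varphi\mu$. Its \emph{entropy} is
\be
S(\mu)=\int_{\TTT^d}\ \inf_{\beta\in\RRR}\Bigl(\beta\mu(\xi)+\log\int e^{-\beta a}\rho(a)\,da\Bigr)d\xi .
\ee
\end{defn}

By Cram\'er's theorem, $S$ is the Boltzmann entropy per cell, up to the constant $\log q$. By Jensen's inequality, $S(e^{t\Delta}\mu)\geq S(\mu)$ for $t\geq0$.

\begin{defn}\textbf{Two-sided heat flows.}\\
Let $\cT$ be the set of histories $(\mu_t)_{t\in\RRR}$ of the form
\be
\mu_t=e^{|t-t_*|\Delta}\mu\qquad\text{with } t_*\in\RRR \text{ and } \mu \text{ a profile},
\ee
with the weakest topology in which all $\langle\varphi,\mu_t\rangle$ are continuous.
\end{defn}

The space $\cT$ is compact and metrizable. Indeed, the profiles form a weak$^*$ compact set, the functions $t\mapsto\langle\varphi,\mu_t\rangle$ are equicontinuous for each $\varphi$, and flows with $t_*\to\pm\infty$ accumulate only at constant flows.

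We use three standard facts without proof. The $L^2$ space of finitely many Gaussian variables is a bosonic Fock space, in which the variables act as sums of creation and annihilation operators \cite{Janson}. An $L$-Lipschitz function of independent standard Gaussians deviates from its mean by more than $\eta$ with probability at most $2\exp(-\eta^2/2L^2)$ \cite{Ledoux}. Finally, $\EEE\|G_b\|$ is bounded by an absolute constant. Norm convergence of polynomials in the $G_b$, for fixed $N$ and $q\to\infty$, is due to Chen, Garza-Vargas, and van Handel \cite[Thm.~9.8]{CGH}. We need an upper bound that is explicit in $N$ and prove it separately.

\section{Main Results}\label{sec:main}

\begin{asm}\label{asm:scale}
The parameters $\delta,\lambda,q$ depend on $N$ in such a way that
\be
\delta\leq N^{-C_0N},\qquad \lambda\leq\delta^{C_0},\qquad q\geq\lambda^{-C_0},
\ee
where $C_0$ is a sufficiently large constant depending only on $d$ and $\rho$.
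\end{asm}

\begin{thm}[All macroscopic histories]\label{thm:main}
Under Assumptions \ref{asm:H} and \ref{asm:scale}, the following holds with probability one. For every polynomial $\cP$ in $l$ non-commuting variables, all $\varphi_1,\dots,\varphi_l$, and all $t_1,\dots,t_l\in\RRR$,
\be\label{main}
\lim_{N\to\infty}\bigl\|\cP\bigl(M_{\varphi_1}(t_1),\dots,M_{\varphi_l}(t_l)\bigr)\bigr\|
=\max_{(\mu_t)\in\cT}\bigl|\cP\bigl(\langle\varphi_1,\mu_{t_1}\rangle,\dots,\langle\varphi_l,\mu_{t_l}\rangle\bigr)\bigr|.
\ee
\end{thm}

The norm is the operator norm on all of $\Hilbert$. In particular $\|[M_\varphi(t),M_{\varphi'}(t')]\|\to0$. The following corollaries hold on the same event of probability one. In them, $\psi=\psi^{(N)}$ is \emph{any} sequence of unit vectors, which may depend on $H$.

\begin{cor}[Arbitrary wave functions]\label{cor:measure}
There is a probability measure $\mathbb Q$ on $\cT$ such that, along a subsequence, for all $l$, all $\varphi_j$, and all $t_j$ in any order,
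\be
\bigl\langle\psi\big|M_{\varphi_1}(t_1)\cdots M_{\varphi_l}(t_l)\big|\psi\bigr\rangle\longrightarrow\int_{\cT}\prod_{j=1}^l\langle\varphi_j,\mu_{t_j}\rangle\,d\mathbb Q .
\ee
\end{cor}

We say that $\psi$ \emph{has profile $\nu$ at time $t$} if $\|(M_\varphi(t)-\langle\varphi,\nu\rangle)\psi\|\to0$ for all $\varphi$.

\begin{cor}[Second law without exceptional states]\label{cor:second}
Suppose that $\psi$ has profiles $\nu_1,\nu_2$ at times $t_1<t_2$, and that $S(\nu_1)<S(\nu_2)$. Then $\psi$ has profile $e^{(t-t_2)\Delta}\nu_2$ at every time $t\geq t_2$. In particular, its entropy is non-decreasing on $[t_2,\infty)$.
\end{cor}

\begin{cor}[Time spent out of equilibrium]\label{cor:time}
If $\int\varphi=0$, then for every $L\in\mathbb N$,
\be
\limsup_{N\to\infty}\ \sup_{\|\psi\|=1}\int_0^L\|M_\varphi(t)\psi\|^2\,dt\leq\|\varphi\|_{L^2}^2 .
\ee
\end{cor}

\begin{rmk}
Classical statistics would suggest a different answer. In stochastic exchange models, histories that violate the heat equation have probabilities of order $\exp(-cn)$ \cite{MFT}. This is far larger than the reciprocal of $\dim\Hilbert=q^n$, so by counting states one would expect each of them to be realized by many wave functions.
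\end{rmk}

\begin{rmk}
The theorem concerns time windows of fixed macroscopic length, so it does not conflict with Poincar\'e recurrence. It says nothing about fixed $q$ or fixed $\lambda$. Assumption~\ref{asm:scale} allows cells of $O(N\log N)$ qubits, but it makes the coupling extremely weak. The proof needs $\delta$ to be this small only in Lemma~\ref{lem:relay}, where the arrow of time has to cross regions at zero temperature. We do not know whether inverse powers of $N$ suffice.
\end{rmk}

\paragraph{Conventions.} From now on $N$ is large, and test functions are smooth unless stated otherwise. We write $\poly$ for a quantity bounded by $\delta^{-C}$ and $\negl$ for one bounded by $\delta^{-C}\lambda^c$, where the exponents $C,c>0$ depend only on $d$ and $\rho$. Only finitely many such exponents occur, and $C_0$ is chosen so that every $\negl$ is at most $\delta$. Each fixed power of $N$ is $\poly$. So is $\|v\|_{C^2}$, because $(\rho*\rho)(E)\geq c\,\kappa(E)^{2p+1}$ on $[0,2]$. We write $Y\approx Y'$ if $\|Y-Y'\|\leq\negl$.

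\section{Reduction to a Deterministic Model}\label{sec:stack}

\subsection{The Stack Model}

A \emph{stack} at $x$ of height $k\geq0$ is a sequence $(a_x;b_1,a_{x,1};\dots;b_k,a_{x,k})$, where the $a$'s are real numbers and the $b_j$ are bonds containing $x$. We call $a_x$ the top variable and $b_1$ the top symbol. Let $\cK$ be the tensor product over $x$ of the $L^2$ spaces of stacks at $x$.

For $b=\{x,y\}$ and $w\in L^2(\RRR^2)$, let $\ell_b[w]$ be the operator that puts the symbol $b$ and a new top variable on both stacks, with the two new variables in the state $w$. Then
\be\label{rel}
\ell_b[w]^*\ell_b[w']=\langle w,w'\rangle,\qquad \ell_b[w]^*F\,\ell_{b'}[w']=0\quad\text{if } b\neq b',\ b\cap b'\neq\emptyset,
\ee
for every bounded function $F$ of the top variables. Operators of disjoint bonds act on different tensor factors.

Let $\hat a$ be the point of $[0,1]$ nearest to $a$. On $\cK$ we define $h_x=\hat a_x$ and
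\begin{gather}
H_0=\sum_x\Bigl(a_x+\sum_{j\geq1}(a_{x,j}-\hat a_{x,j})\Bigr),\qquad
H^\infty=H_0+\lambda\sum_b\bigl(\ell_b[u]\,v(h_b)+\text{h.c.}\bigr),\\
u(\omega)=v(\omega_1+\omega_2)\sqrt{\rho(\omega_1)\rho(\omega_2)}.
\end{gather}
Note that $\|u\|_{C^2}\leq\poly$. The subspace $\cK_0$ on which all variables lie in $[0,1]$ reduces $H^\infty$. There, $H^\infty$ is given by \eqref{H} with $G_b$ replaced by $\ell_b+\ell_b^*$, where $\ell_b=\ell_b[\sqrt\rho\otimes\sqrt\rho]$. We allow variables outside $[0,1]$ only in order that $i\partial/\partial a_x$ be self-adjoint.

\subsection{Comparison with the Random Hamiltonian}

Let $X=\cP(M_{\varphi_1}(t_1),\dots,M_{\varphi_l}(t_l))$, and let $X^\infty$ be the same expression on $\cK$, with $H^\infty$ in place of $H$. Let $P_\emptyset$ project onto the subspace where all stacks have height zero.

\begin{prop}\label{prop:transfer}
We have $\EEE\|X\|\leq\|X^\infty\|+o(1)$. Moreover, for deterministic unit vectors $\psi\in\Hilbert$, we have $(\EEE\|X\psi\|^2)^{1/2}\leq\|X^\infty P_\emptyset\|+o(1)$.
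\end{prop}

\begin{proof}
\underline{Step 1 (records).} Identify square-integrable random vectors in $\Hilbert$ with elements of $\Hilbert$ tensored with the Fock space. Then $G_b=g_b+g_b^*$ with
\be
g_b=\frac1q\sum_{j,j'\in[q]^2}|j\rangle\langle j'|_b\otimes c^*_{(b,j,j')},
\ee
where the $c^*$ are bosonic creation operators. An orthonormal basis is given by $|i,\mathcal R\rangle$, where $i\in[q]^\Lambda$ and $\mathcal R$ is a finite multiset of \emph{records} $(b,j,j')$. Let $\Pi_k$ project onto $|\mathcal R|\leq k$, so that $\ran\Pi_0$ consists of the deterministic vectors. Put
\[
m=\lceil n^2\log q\rceil,\qquad r=\max\{m^2,\lceil\lambda^{-3}\rceil\},\qquad k_*=r^2.
\]
By Assumption~\ref{asm:scale}, $k_*\leq K/8$.

\underline{Step 2 (exact relations).} Divide $[q]$ into $K$ blocks of $K$ consecutive indices. Given $(i,\mathcal R)$, call an index \emph{fresh at $x$} if it differs from $i_x$ and does not occur at site $x$ in any record. At most $2|\mathcal R|+1$ indices are not fresh. For $\alpha\in[K]^2$ and $|\mathcal R|<k_*$, let $\tilde g_{b,\alpha}|i,\mathcal R\rangle$ be the normalized sum of the vectors
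\[
|i\text{ with } i_b \text{ replaced by } j,\ \mathcal R+(b,j,i_b)\rangle
\]
over the pairs $j$ of fresh indices in the blocks $\alpha$.

In such a vector, the new record is the only one containing the current index of either site of $b$. Hence $b,\alpha,i,\mathcal R$ can be recovered by looking at either site. Also, freshness at the sites of $b$ is not affected by bonds disjoint from $b$. Therefore, on $\ran\Pi_{k_*-1}$,
\be\label{rel2}
\tilde g_{b,\alpha}^*\tilde g_{b',\alpha'}=
\begin{cases}\delta_{bb'}\delta_{\alpha\alpha'}&\text{if } b\cap b'\neq\emptyset,\\
\tilde g_{b',\alpha'}\tilde g_{b,\alpha}^*&\text{if } b\cap b'=\emptyset.\end{cases}
\ee
Consider the matrix $(g_b-K^{-1}\sum_\alpha\tilde g_{b,\alpha})\Pi_{k_*-1}$. Each column has at most $q^2$ entries with $j$ fresh, of size $O(k_*/(qK))$, and $O(k_*q)$ other entries, of size at most $\sqrt{k_*}/q$. So each column has norm $O(k_*/K)$. Each row has at most $k_*$ nonzero entries, one for each record that could have been added. By Cauchy--Schwarz, the matrix has norm $O(k_*^{3/2}/K)$.

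\underline{Step 3 (an isometry).} Divide $[0,1]$ into consecutive intervals $I_1,\dots,I_K$ of $\rho$-measure $1/K$. They have length $O(K^{-1/(p+1)})$, and $I_c$ contains the levels of the $c$th block. Put $f_c=\sqrt{K\rho}\,1_{I_c}$ and $\ell_{b,\alpha}=\ell_b[f_{\alpha_1}\otimes f_{\alpha_2}]$, so that $\ell_b=K^{-1}\sum_\alpha\ell_{b,\alpha}$.

Let $\mathcal V\subset\ran\Pi_{k_*}$ be the common kernel of all $\tilde g^*_{b,\alpha}$. It is invariant under the number of records and under the projections onto the blocks at each site. Choose an orthonormal basis of $\mathcal V$ consisting of joint eigenvectors $\phi$ of these operators, and let $c_x(\phi)$ be the block at $x$. For a word $w$ in the letters $(b,\alpha)$, let $\tilde g_w$ and $\ell_w$ be the corresponding products. By induction on the number of records, the vectors $\tilde g_w\phi$ with at most $k_*$ records span $\ran\Pi_{k_*}$. Define
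\be
\iota\,\tilde g_w\phi=\Bigl(\ell_w\bigotimes_xf_{c_x(\phi)}\Bigr)\otimes\phi\ \in\cK_0\otimes\mathcal V,
\ee
where $\bigotimes_xf_{c_x(\phi)}$ has stacks of height zero. By \eqref{rel2}, $\tilde g_{b,\alpha}^*$ acts on $\tilde g_w\phi$ as follows. If the leftmost letter of $w$ whose bond meets $b$ exists and equals $(b,\alpha)$, it is deleted; otherwise the result is zero. By \eqref{rel}, $\ell_{b,\alpha}^*$ acts on the right-hand side by the same rule. This rule determines all inner products. So $\iota$ is a well-defined isometry, and it intertwines $\tilde g_{b,\alpha}$ with $\ell_{b,\alpha}$, their adjoints, and the block projections with $1_{I_c}(a_x)$. It follows that
\be\label{inter}
\|(\iota H-H^\infty\iota)\Pi_{k_*-1}\|+\|\iota M_\varphi-M_\varphi\iota\|\leq\poly\cdot\bigl(k_*^{3/2}K^{-1}+K^{-1/(p+1)}\bigr)\leq\lambda^4 .
\ee
In particular $\|H\Pi_{k_*-1}\|\leq2n$.

\underline{Step 4 (moments).} Let $|s|\leq2N^3\lambda^{-2}$, and let $E(s)$ be the Taylor polynomial of $e^{-isH}$ of degree $r$. It adds at most $r$ records. Since $(2n|s|)^j/j!\leq2^{-r}$ for $j\geq r$, we have $\|(e^{-isH}-E(s))\Pi_k\|\leq2^{-r}$ for $k+r<k_*$. Differentiating $e^{isH^\infty}\iota E(s)\Pi_k$ and using \eqref{inter} gives
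\[
\|(\iota E(s)-e^{-isH^\infty}\iota)\Pi_k\|\leq|s|(2\lambda^4+2n2^{-r})\leq\lambda .
\]
Let $X'$ arise from $X$ by replacing all exponentials by their Taylor polynomials. There is a constant $C_X$, independent of $N$, such that $X'$ adds at most $C_Xr$ records and, for $k<k_*-C_Xr$,
\[
\|(X-X')\Pi_k\|\leq C_X2^{-r},\qquad \|(\iota X'-X^\infty\iota)\Pi_k\|\leq1/N .
\]
The same holds for $X^*$. Since $\iota$ maps $\ran\Pi_0$ into $\ran P_\emptyset\otimes\mathcal V$, the case $k=0$ proves the second claim. For the first, put $y=\|X^\infty\|+1/N$ and apply these bounds $2m$ times, which is allowed because $2mC_Xr<k_*$. Enlarging $C_X$ if necessary and using $r\geq m^2$, we get
\[
\EEE\|X\|^{2m}\leq\EEE\tr(X^*X)^m\leq q^n\|(X^*X)^m\Pi_0\|\leq q^n\bigl(y^{2m}+2mC_X^{2m}2^{-r}\bigr)\leq2q^ny^{2m}.
\]
Finally, $(2q^n)^{1/(2m)}\to1$.
\end{proof}

\section{Local Arrows of Time}\label{sec:arrows}

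Until Section~\ref{sec:final} we work on $\cK$, and $M_\varphi(t)$ is defined with $H^\infty$. The \emph{age} at $x$ is $\Theta_x=i\partial/\partial a_x$. The free evolution $e^{-isH_0}$ increases every age by $s$. Put
\be
\tau=\lambda^{-1/4},\qquad R=\tau^{1/4},\qquad\theta=\lambda^2\tau,
\ee
and define the commuting projections
\be
B_x=1[\Theta_x\geq0],\qquad\bar B_x=1-B_x,\qquad A_x=1[\Theta_x\geq-R].
\ee
For $\Sigma\subset\Lambda$, let $B_\Sigma,\bar B_\Sigma,A_\Sigma$ be their products over $x\in\Sigma$. The sign of $\Theta_x$ is the arrow of time at $x$.

A real function $F$ of $h=(h_x)\in[0,1]^\Lambda$ is \emph{regular} if its supremum norm and Lipschitz constant are $\poly$. Fix an even Schwartz probability density $\vartheta$ whose Fourier transform is supported in $[-1,1]$. Let $F'$ be the convolution of $F$, as a function of the $a_x$, with $R\vartheta(R\,\cdot)$ in each variable. Then $F'\approx F$, and multiplication by $F'$ changes each age by at most $R$. Define $u'$ from $u$ in the same way.

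Let $\EEE_b$ average over new values of $(h_x,h_y)$, $b=\{x,y\}$, drawn from $\rho\otimes\rho$ conditioned on the sum $h_b$. Put
\be
\cL_bF=\gamma(h_b)(\EEE_bF-F),\qquad\cL=\sum_b\cL_b .
\ee
Let $\osc_bF$ be the largest change of $F$ under such a redistribution. By symmetry $\EEE_bh_x=h_b/2$. Hence, with $\varphi_x=\varphi(x/N)$,
\be\label{LM}
\cL_bM_\varphi=\frac{\gamma(h_b)}{2n}(\varphi_y-\varphi_x)(h_x-h_y),\qquad\osc_bM_\varphi\leq\frac{\|\nabla\varphi\|_\infty}{nN}.
\ee
We will also use
\be\label{kappa}
|h_x-h_y|\leq\kappa(h_b),\qquad h_x(1-h_x)\leq\kappa(h_b),\qquad(1-\gamma(h_b))|h_x-h_y|\leq2\delta .
\ee

\subsection{Discrete Time Steps}

Let $I=[5R,\tau-5R]$, $L_b=\ell_b[u']v(h_b)$, and $V_b=L_b+L_b^*$. Let $U(s)$, $0\leq s\leq\tau$, be the propagator of $H_0+\lambda1_I(s)\sum_bV_b$, and put $U=U(\tau)$. For a unit vector $\psi\in\cK$ we write $\psi_k=U^k\psi$. Sums $\sum_k$ run over $0\leq k<k_1$, where $\theta k_1\leq N^3$. All bounds are uniform in $\psi$ and $k_1$.

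\begin{lemma}\label{lem:compare}
For $\theta|k|\leq N^3$ we have $U^k\approx e^{-ik\tau H^\infty}$. Moreover, the projection $\Gamma=1[\min_x|\Theta_x|\leq2R]$ satisfies $\theta\sum_k\|\Gamma\psi_k\|\leq\negl$.
\end{lemma}

\begin{proof}
Let $\psi(s)$ be a normalized solution for $H^\infty$, or for the modified Hamiltonian continued with period $\tau$. Let $s_1\leq N^3\lambda^{-2}$ and $\langle\Theta_x\rangle=(1+\Theta_x^2)^{1/2}$. For $x\in b$ we have $\|\langle\Theta_x\rangle\ell_b[w]\|\leq\|w\|_{H^1}$, and the other bonds commute with $\Theta_x$. Differentiating in the interaction picture, we find
\[
\frac{d}{ds}\langle\psi(s),\arctan(\Theta_x)\psi(s)\rangle\geq\|\langle\Theta_x\rangle^{-1}\psi(s)\|^2-\lambda\,\poly\,\|\langle\Theta_x\rangle^{-1}\psi(s)\|.
\]
As $\arctan$ is bounded, this gives
\be\label{kato}
\int_0^{s_1}\|\langle\Theta_x\rangle^{-1}\psi(s)\|^2ds\leq\poly\cdot(1+\lambda^2s_1)\leq\poly .
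\ee
The two Hamiltonians differ by $\lambda\sum_b(\ell_b[w_s]v(h_b)+\text{h.c.})$, where $w_s=u-1_I(s \bmod \tau)u'$. Since $\|u-u'\|_{H^1}\leq\poly/R$, the mean of $\|w_s\|_{H^1}^2$ over a period is at most $\poly\cdot(R^{-2}+R/\tau)$. By \eqref{kato} and Cauchy--Schwarz, the inner product of a solution of one equation with a solution of the other changes by at most $\lambda\sqrt{k\tau}\,\negl\leq\negl$ during $k$ periods. This proves the first claim.

For $s\in[k\tau,k\tau+R]$ the modified evolution is free, so $\|1[|\Theta_x|\leq2R]\psi_k\|\leq4R\|\langle\Theta_x\rangle^{-1}\psi(s)\|$. Thus $\sum_k\|\Gamma\psi_k\|^2\leq R\,\poly$ by \eqref{kato}, and Cauchy--Schwarz gives the second claim.
\end{proof}

For regular $F$ we have
\be
U^*F'U-F'=\sum_bJ_b,\qquad J_b=i\lambda\int_IU(s)^*[V_b,F']U(s)\,ds .
\ee
Complex conjugation of wave functions fixes $H^\infty$, $V_b$, $F$, and $F'$, and reverses the ages. As $I$ is symmetric in $[0,\tau]$, it maps $U(s)$ to $U(\tau-s)U^*$. It therefore exchanges
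\be\label{reversal}
U\leftrightarrow U^*,\qquad B_x\leftrightarrow\bar B_x,\qquad J_b\leftrightarrow-UJ_bU^* .
\ee
We call this \emph{time reversal}. Errors in a single step must be smaller by a factor $\theta$, so we write $Y\simeq Y'$ if $\|Y-Y'\|\leq\theta\,\negl$.

\begin{lemma}[One step]\label{lem:step}
Let $b=\{x,y\}$ and let $F$ be regular. Then:
\begin{itemize}
\item[(a)] $\bar B_xUA_x\simeq0$ and $\bar B_xUJ_bA_x\simeq0$;
\item[(b)] $A_xJ_bA_x\simeq\theta A_x(\cL_bF)A_x$;
\item[(c)] $\|J_b\|\leq2\sqrt\theta\,(\osc_bF+\negl)$;
\item[(d)] $\|B_bU\phi\|^2\geq\theta\langle\phi,\gamma(h_b)\phi\rangle-\theta\,\negl$ for $\phi\in\ran B_x$ with $\|\phi\|\leq1$.
\end{itemize}
\end{lemma}

\begin{proof}
We use the Dyson expansion in terms of
\[
L_b(s)=e^{isH_0}L_be^{-isH_0}=\ell_b\bigl[e^{is(\omega_1+\omega_2)}u'\bigr]\,v(h_b)e^{-ish_b},\qquad s\in I,
\]
and $V_b(s)=L_b(s)+L_b(s)^*$. The remainder after first order is at most $(\lambda\tau)^2\poly=\sqrt\theta\,\negl$. The remainder after second order is at most $(\lambda\tau)^3\poly=\theta\,\negl$.

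On the range of $L_b(s)$, both sites of $b$ have top symbol $b$ and age in $[-s-R,-s+R]\subset[-\tau+4R,-4R]$. Consider a product of at most two operators $L_{b'}(s)$, $L_{b'}(s)^*$ and at most one $F'$. Bonds not containing $x$ do not change the age at $x$, and $F'$ changes it by at most $R$. Together with \eqref{rel}, this gives the following rule.
\begin{quote}
$(*)$ If the product contains a factor $L_{b'}(s)^*$ with $x\in b'$, then it vanishes on $\ran A_x$, unless a factor $L_{b'}(s')$ of the same bond stands to the right of it.
\end{quote}

Let $a^\omega$ denote the top variables with those on $b$ replaced by $\omega$. For a polynomial $g$ of degree at most two in $F'(a^\omega)$ and $F'(a)$, define the multiplication operator
\[
c_g(s)=v(h_b)^2\int u'(\omega)^2\,g\;e^{is(\omega_1+\omega_2-h_b)}\,d\omega .
\]
For example, $L_b(s')^*F'L_b(s)=c_g(s-s')$ with $g=F'(a^\omega)$. The Fourier transform of $u'^2g$ in $\omega$ is supported in $[-4R,4R]^2$, so $c_g(s)=0$ for $|s|>4R$. By Fourier inversion,
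\[
\int_\RRR c_g(s)\,ds=2\pi v(h_b)^2\int(u'^2g)\big|_{\omega_2=h_b-\omega_1}d\omega_1 .
\]
Since $u$ is Lipschitz with compact support, the integral of $|u-u'|$ over any line is at most $\poly/R$. With $u$ in place of $u'$, the right-hand side equals $\gamma(h_b)\EEE_bg$. As $R^2/\tau\leq\negl$, we obtain
\be\label{golden}
\lambda^2\int_{I\times I}c_g(s-s')\,ds\,ds'\simeq\theta\,\gamma(h_b)\,\EEE_bg .
\ee

(a) Up to second order, $U$ and $UJ_b$ are $e^{-i\tau H_0}$ times sums of integrals of products as above. We must bound the part of these products that maps $\ran A_x$ to $\Theta_x<-\tau$. This part is zero if there is no factor $L_{b'}(s)^*$ with $x\in b'$. By $(*)$, the remaining products are of the form $c_g(s-s')$ for some bond containing $x$. They vanish for $|s-s'|>4R$ and have Lipschitz constant at most $R\,\poly$ in $a_x$. Convolving with $\vartheta$ rescaled by $\tau/2$ shows that $\|1[\Theta_x<-\tau]c_gA_x\|\leq\poly\,R/\tau$. Their total contribution is at most $\lambda^2R^2\poly=\theta\,\negl$.

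(b) We have
\[
J_b\simeq i\lambda\int_I[V_b(s),F']\,ds-\lambda^2\sum_{b'}\int_{s,s'\in I,\ s'<s}\bigl[V_{b'}(s'),[V_b(s),F']\bigr]ds\,ds'.
\]
By $(*)$ and its adjoint, the only terms that survive between two factors $A_x$ are of second order, have $b'=b$, and have $L_b^*$ to the left of $L_b$. They add up to the left-hand side of \eqref{golden} with $g=F'(a^\omega)-F'(a)$.

(c) The first-order term of $J_b$ is $i\lambda(Y-Y^*)$, where $Y=\int_I[L_b(s),F']\,ds$. Here $\lambda^2Y^*Y$ is given by \eqref{golden} with $g=(F'(a^\omega)-F'(a))^2$.

(d) Let $\Pi\leq B_b$ project onto the states with top symbol $b$ at $x$, $0\leq\Theta_x<\tau$, and $\Theta_y\geq0$. Expand $U\phi$ to first order. The free term and the terms of bonds not containing $x$ have $\Theta_x\geq\tau$. The terms with $L_{b'}^*$, $x\in b'$, vanish. Those with $L_{b'}$, $x\in b'\neq b$, have the wrong top symbol. So $\Pi$ removes all terms except $-i\lambda e^{-i\tau H_0}\int_IL_b(s)\phi\,ds$, which lies in its range. Now use \eqref{golden} with $g=1$.
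\end{proof}

\subsection{States with Forward Arrows}

\begin{lemma}\label{lem:forward}
Let $\Sigma\subset\Lambda$ and $1\leq k\leq N^3/\theta$.
\begin{itemize}
\item[(a)] $(1-B_\Sigma)U^kA_\Sigma\approx0$, and $(1-A_\Sigma)FB_\Sigma\approx0$ for regular $F$.
\item[(b)] Let $F_T$, $0\leq T\leq k\theta$, depend only on the $h_x$ with $x\in\Sigma$. If $F_T,\partial_TF_T,\partial_T^2F_T$ are regular, uniformly in $T$, then
\[
A_\Sigma\Bigl(U^{-k}F_{k\theta}U^k-F_0-\theta\sum_{j=0}^{k-1}U^{-j}\bigl((\partial_T+\cL)F\bigr)_{j\theta}U^j\Bigr)A_\Sigma\approx0 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows by iterating Lemma~\ref{lem:step}(a), and from $(1-A_\Sigma)F'B_\Sigma=0$. For (b), put $\tilde U=A_\Sigma UA_\Sigma\simeq UA_\Sigma$. Only bonds meeting $\Sigma$ have $J_b\neq0$, so Lemma~\ref{lem:step}(b) gives
\[
\tilde U^*F'_{T+\theta}\tilde U-A_\Sigma F'_TA_\Sigma\simeq\theta A_\Sigma\bigl((\partial_T+\cL)F_T\bigr)A_\Sigma .
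\]
Conjugate with $\tilde U^j$, sum over $T=j\theta$, and use $\tilde U^jA_\Sigma\approx U^jA_\Sigma$ and $F'\approx F$.
\end{proof}

\begin{prop}[Heat equation for aligned arrows]\label{prop:heat}
For $t\geq0$,
\be
\|(M_\varphi(t)-M_{e^{t\Delta}\varphi})B_\Lambda\|\to0,\qquad\|(M_\varphi(-t)-M_{e^{t\Delta}\varphi})\bar B_\Lambda\|\to0 .
\ee
\end{prop}

\begin{proof}
Let $F_T=M_{\varphi_T}$ with $\varphi_T=e^{(t-T/(2N^2))\Delta}\varphi$. By \eqref{LM}, \eqref{kappa}, and summation by parts, $(\partial_T+\cL)F_T=O(N^{-3})$. Since $\sum_b(\osc_bF_T)^2=O(N^{-3})$, the same bound holds for $(\partial_T+\cL)F_T^2$. Put $Y=M_\varphi(t)$ and $Y_0=F_0$. Lemmas \ref{lem:compare} and \ref{lem:forward}(b) show that $A_\Lambda(Y^j-Y_0^j)A_\Lambda=O(1/N)$ for $j=1,2$. Now use $Y_0B_\Lambda\approx A_\Lambda Y_0B_\Lambda$ and
\[
(Y-Y_0)^2=(Y^2-Y_0^2)-(Y-Y_0)Y_0-Y_0(Y-Y_0).
\]
The second claim follows by time reversal.
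\end{proof}

\subsection{Arbitrary States}

For $\sigma\in\{\pm1\}^\Lambda$, let $B^\sigma$ project onto the states in which the ages have signs $\sigma$. For a function $g(\sigma,h)$ that is regular in $h$, uniformly in $\sigma$, put
\be
\Op(g)=\sum_\sigma B^\sigma g(\sigma,h)B^\sigma,\qquad\langle g\rangle_k=\langle\psi_k,\Op(g)\psi_k\rangle .
\ee
The map $\Op$ is linear and positive, and $\|\Op(g)\|\leq\sup|g|$. For regular $F$,
\be\label{op}
\Op(Fg)(1-\Gamma)\approx F\,\Op(g)(1-\Gamma).
\ee
Indeed, this is an identity for $F'$ and $g'$, which together cannot change the sign of an age of modulus larger than $2R$. In particular, if $g$ is an indicator function of the signs alone and $Q=\Op(g)$, then $\Op(Fg)$, $FQ$, $QF$, and $QFQ$ agree on $\ran(1-\Gamma)$ up to $\negl$. By Lemma~\ref{lem:compare}, their expectations in $\psi_k$ can be interchanged under $\theta\sum_k$, with error $\negl$.

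Arrows turn only once. To quantify this, let $P=B_\Sigma$ or $P=1-\bar B_\Sigma$. Lemma~\ref{lem:step}(a) gives $(1-P)UP\simeq0$, so $PU^jP$ and $U^jP$ differ by at most $j\theta\,\negl$. Hence $\|PU^j(1-P)\psi_k\|^2\leq\|P\psi_{k+j}\|^2-\|P\psi_k\|^2+j\theta\,\negl$, and therefore
\be\label{flux}
\sum_k\|PU^j(1-P)\psi_k\|^2\leq2j\qquad(j\geq1).
\ee
Let $Z_\Sigma(\sigma)$ be the indicator that the signs in $\Sigma$ are not all equal. A bond with $Z_b=1$ is a \emph{wall}. For each bond choose an endpoint $x(b)$.

\begin{lemma}\label{lem:general}
For every unit vector $\psi$:
\begin{itemize}
\item[(a)] the function $\mathsf w=n^{-1}\sum_b\gamma(h_b)Z_b$ satisfies $\theta\sum_k\langle\mathsf w\rangle_k\leq C$;
\item[(b)] the function $\mathsf j=\sum_b\sigma_{x(b)}\cL_bM_\varphi$ satisfies
\[
\Bigl|\langle\psi_{k_1},M_\varphi\psi_{k_1}\rangle-\langle\psi,M_\varphi\psi\rangle-\theta\sum_k\langle\mathsf j\rangle_k\Bigr|\leq C\|\nabla\varphi\|_\infty\frac{\sqrt{\theta k_1}}N+\negl .
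\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $b=\{x,y\}$ and $\phi=B_x\bar B_y\psi_k=\bar B_y\psi_k-\bar B_b\psi_k$. By Lemma~\ref{lem:step}(d),
\[
\theta\langle\phi,\gamma(h_b)\phi\rangle\leq2\|B_yU\bar B_y\psi_k\|^2+2\|(1-\bar B_b)U\bar B_b\psi_k\|^2+\theta\,\negl .
\]
The sum over $k$ is bounded by \eqref{flux}. Add the same bound with $x$ and $y$ exchanged, and use \eqref{op}.

(b) Let $F=M_\varphi$ and $x=x(b)$. Write $\psi_k=\psi^++\psi^-+\psi^0$ with
\[
\psi^+=B_x\psi_k,\qquad\psi^-=U^*\bar B_x\psi_{k+1},\qquad\psi^0=U^*(B_xU\bar B_x-\bar B_xUB_x)\psi_k .
\]
By Lemma~\ref{lem:step}(a), $\langle\psi^-,J_b\psi^+\rangle\simeq0$. By Lemma~\ref{lem:step}(b) and \eqref{reversal},
\begin{align*}
\langle\psi^+,J_b\psi^+\rangle&\simeq\theta\langle B_x\psi_k,(\cL_bF)B_x\psi_k\rangle,\\
\langle\psi^-,J_b\psi^-\rangle&\simeq-\theta\langle\bar B_x\psi_{k+1},(\cL_bF)\bar B_x\psi_{k+1}\rangle .
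\end{align*}
The terms containing $\psi^0$ are bounded by $3\|J_b\|\|\psi^0\|$. By \eqref{flux}, Cauchy--Schwarz, and Lemma~\ref{lem:step}(c), their sum over $k$ is at most $C\sqrt{\theta k_1}\osc_bF+\negl$. Now sum over $k$ and $b$, shift the index in the backward terms at a cost of $\negl$, and use \eqref{op} and \eqref{LM}.
\end{proof}

\section{Alignment of the Arrows}\label{sec:sync}

Lemma~\ref{lem:general}(a) says that walls are rare except where $\gamma(h_b)$ is small, that is, between two cells at the same edge of the spectrum. We now show that such frozen regions cannot stop an arrow. Call a bond \emph{warm} if $\kappa(h_b)\geq2N^{-3}$, and put $\zeta_b=\chi(N^3\kappa(h_b))$. Thus $\zeta_b=1$ on warm bonds.

\begin{lemma}[Spreading]\label{lem:relay}
There is $C_1$ such that, if the site $z$ is within distance $r\geq1$ of the bond $b$ and $C_1r\log N\leq k\theta\leq N^3$, then
\be
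\|\bar B_zU^k\zeta_bB_b\|\leq N^{-2d-4}.
\ee
\end{lemma}

\begin{proof}
\underline{Step 1 (Lyapunov functions).} Let $h_x'$ be the new energy at $x$ under $\EEE_b$. If $h_b\leq3/2$, its density is at most $C/h_b$, because $(\rho*\rho)(h_b)\geq ch_b^{2p+1}$. Otherwise $h_x'\geq1/2$. So the probability of $h_x'\leq\epsilon h_b$ is at most $C\epsilon$. We can therefore fix $\alpha\in(0,1)$ such that
\[
\EEE_b(h_b/h_x')^\alpha\leq1+\frac1{8d},
\]
and such that the same holds after the reflection $h\mapsto1-h$. For $\eta\geq2\delta$ let $f(E)=\min\{1,(\eta/E)^\alpha\}$ and
\[
\Phi_b=f(h_b)+f(2-h_b),\qquad\Phi_y=f(h_y)+f(1-h_y).
\]
These functions are regular, and $1-\gamma(h_b)\leq\Phi_b\leq\Phi_y$ for $y\in b$.

A redistribution on a bond $b'\ni y$ multiplies $h_y$, and $h_b$ for $b\ni y$, by at least $h_y'/h_{b'}$. So it increases the means of $f(h_y)$ and $f(h_b)$ at most by the factor $1+1/(8d)$. A redistribution on $b$ itself preserves $h_b$, and $\EEE_bf(h_y)\leq2f(h_b)$. Adding the reflected statements, we obtain for $y\in b$
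\be\label{lyap}
\cL\Phi_b\leq\tfrac12\Phi_b,\qquad\cL\Phi_y\leq2\Phi_b+2(1-\gamma(h_b))-\tfrac12\Phi_y\leq4\Phi_b-\tfrac12\Phi_y .
\ee

\underline{Step 2 (advancing by one bond).} Let $\epsilon=N^{-8d-16}$ and $T_0=2\log(1/\epsilon)$. Let $b=\{x,y\}$ and $b'=\{y,z\}$. Suppose that $\|\phi\|\leq1$, that $A_b\phi\approx\phi$, and that $\phi$ is supported in $\{\kappa(h_b)\geq\eta_0\}$. Take $\eta=\eta_0\epsilon^{3/\alpha}$, assumed to be at least $2\delta$. Then $\langle\phi,\Phi_b\phi\rangle\leq2\epsilon^3$.

Apply Lemma~\ref{lem:forward}(b) with $\Sigma=b$ to $e^{-T/2}\Phi_b$. By \eqref{lyap}, the expectation of $\Phi_b$ in $U^k\phi$ is at most $3\epsilon$ for $k\theta\leq2T_0$. Applying it next to $e^{T/2}\Phi_y$ shows that the expectation of $\Phi_y$ is at most $C\epsilon$ for $T_0\leq k\theta\leq2T_0$.

Let $\phi_k=(B_yU)^k\phi\approx U^k\phi$ and $\beta_k=\|\bar B_z\phi_k\|^2$. For $k\geq1$, Lemma~\ref{lem:step}(a) and (d) give
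\[
\beta_{k+1}\leq\beta_k-\|B_zU\bar B_z\phi_k\|^2+\theta\,\negl\leq(1-\theta)\beta_k+\theta\langle\phi_k,\Phi_y\phi_k\rangle+\theta\,\negl .
\]
Here we used that $1-\gamma(h_{b'})\leq\Phi_y$ and that $\Phi_y$ commutes with $\bar B_z$. Hence $\beta_j\leq C\epsilon$ for $j=\lfloor2T_0/\theta\rfloor$. Put
\[
\phi'=\chi(2\kappa(h_{b'})/\eta)\,B_{b'}U^j\phi .
\]
The cutoff differs from $1$ only where $\Phi_y\geq\Phi_{b'}\geq1$, so $\|\phi'-U^j\phi\|\leq C\sqrt\epsilon$. By Lemma~\ref{lem:forward}(a), $\phi'$ satisfies the hypotheses of this step with $b'$ in place of $b$ and $\eta/2$ in place of $\eta_0$.

\underline{Step 3 (iteration).} Start with $\phi=\zeta_bB_b\psi$ and $\eta_0=N^{-3}$, and repeat Step 2 along a shortest path to $z$. There are at most $\min\{r,dN\}$ repetitions. Each divides $\eta_0$ by at most a fixed power of $N$, so $\eta\geq2\delta$ throughout by Assumption~\ref{asm:scale}. Each increases $k\theta$ by $O(\log N)$ and contributes an error $C\sqrt\epsilon$. After the last one, the arrow at $z$ stays forward by Lemma~\ref{lem:forward}(a).
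\end{proof}

For $\Sigma\subset\Lambda$ define
\be
W_\Sigma^\pm=1-\prod_{b\subset\Sigma}\bigl(1-\zeta_b\,1[\sigma=\pm1\text{ on }b]\bigr),\qquad Y_\Sigma=Z_\Sigma(W_\Sigma^++W_\Sigma^-).
\ee
If $Y_\Sigma<1$, then either all signs in $\Sigma$ are equal, or every warm bond in $\Sigma$ is a wall.

\begin{lemma}\label{lem:sync}
If $\Sigma$ has diameter at most $r$, where $1\leq r\leq dN$, then $\theta\sum_k\langle Y_\Sigma\rangle_k\leq Cr\log N$.
\end{lemma}

\begin{proof}
By time reversal it suffices to treat $O=\Op(Z_\Sigma W^+_\Sigma)$. Telescoping the product gives $Z_\Sigma W_\Sigma^+=\sum_{b\subset\Sigma}\zeta_bg_b$, where $0\leq g_b\leq1$ is regular and vanishes unless $\sigma=+1$ on $b$. By \eqref{op},
\[
O(1-\Gamma)\approx\sum_b\zeta_bB_b\Op(g_b)(1-\Gamma).
\]
With $j=\lceil C_1r\log N/\theta\rceil$, Lemma~\ref{lem:relay} therefore yields $\|(1-B_\Sigma)U^jO(1-\Gamma)\|\leq CN^{-4}$.

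Put $Z=\Op(Z_\Sigma)=1-B_\Sigma-\bar B_\Sigma$. Since $O=ZO$,
\[
\langle\psi_k,O\psi_k\rangle=\langle U^jZ\psi_k,U^jO\psi_k\rangle\leq\|B_\Sigma U^jZ\psi_k\|\,\|O\psi_k\|+\|\Gamma\psi_k\|+CN^{-4}.
\]
As $O^2\leq O$, it follows that $\langle\psi_k,O\psi_k\rangle\leq\|B_\Sigma U^jZ\psi_k\|^2+2\|\Gamma\psi_k\|+CN^{-4}$. Finally,
\[
\|B_\Sigma U^jZ\psi_k\|\leq\|B_\Sigma U^j(1-B_\Sigma)\psi_k\|+\|(1-\bar B_\Sigma)U^j\bar B_\Sigma\psi_k\|,
\]
and the claim follows from \eqref{flux} and Lemma~\ref{lem:compare}.
\end{proof}

One unit of macroscopic time corresponds to $k\theta=2N^2$. The next result says that the arrows disagree only for a macroscopically vanishing time, unless the energy per cell $M_1=n^{-1}\sum_xh_x$ is extremal, and that the profile cannot jump during that time.

\begin{prop}\label{prop:sync}
\begin{itemize}
\item[(a)] For every unit vector, $\theta\sum_k\langle Z_\Lambda M_1(1-M_1)\rangle_k\leq CN\log N$.
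\item[(b)] For $|t|\leq1$, $\|M_\varphi(t)-M_\varphi\|\leq C\|\varphi\|_{C^2}\sqrt{|t|}+o(1)$. Also, $U^{-k}M_1U^k\approx M_1$ for $\theta|k|\leq N^3$.
\end{itemize}
\end{prop}

\begin{proof}
(a) By \eqref{kappa} and the $\ell^1$ Poincar\'e inequality on the torus,
\[
M_1(1-M_1)\leq\frac1n\sum_x\bigl(h_x(1-h_x)+|h_x-M_1|\bigr)\leq\frac{CN}n\sum_b\kappa(h_b).
\]
If every warm bond is a wall, the right-hand side is at most $CN(N^{-3}+\mathsf w)$. Hence $Z_\Lambda M_1(1-M_1)\leq Y_\Lambda+CN^{-2}+CN\mathsf w$. Apply Lemmas \ref{lem:general}(a) and \ref{lem:sync}.

(b) The claim about $M_1$ is Lemma~\ref{lem:general}(b) with $\varphi=1$. Now let $\|\varphi\|_{C^2}\leq1$. We bound $\mathsf j$ pointwise, using \eqref{LM} and \eqref{kappa}. If all signs are equal, summation by parts gives $|\mathsf j|\leq CN^{-2}$. The walls and the bonds that are not warm together contribute at most $C(\mathsf w/N+N^{-4})$. This covers the case $Y_\Lambda<1$.

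If $Y_\Lambda\geq1$, partition $\Lambda$ into boxes $\Sigma$ with sides between $r$ and $2r$, where $r=\lfloor\sqrt N\rfloor$. Bonds between different boxes contribute at most $C/(Nr)$. By summation by parts within each box, so do all boxes with equal signs together. In the other boxes with $Y_\Sigma<1$, every bond is a wall or is not warm. A box with $Y_\Sigma\geq1$ contributes at most $Cr^d/(nN)$. In all cases, therefore,
\[
|\mathsf j|\leq C\Bigl(\frac1{N^2}+\frac{\mathsf w}N+\frac{Y_\Lambda}{Nr}+\frac{r^d}{nN}\sum_\Sigma Y_\Sigma\Bigr).
\]
For $\theta k_1\leq2N^2|t|$, Lemmas \ref{lem:general}(a) and \ref{lem:sync} give $\theta\sum_k|\langle\mathsf j\rangle_k|\leq C|t|+CN^{-1/2}\log N$. By Lemmas \ref{lem:general}(b) and \ref{lem:compare}, the asserted bound holds for the expectation of the self-adjoint operator $M_\varphi(|t|)-M_\varphi$ in every unit vector. Hence it holds for its norm, which equals that of $M_\varphi(t)-M_\varphi$.
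\end{proof}

\section{Proofs of the Main Results}\label{sec:proofs}

Write $\|\cP\|_{\cT}$ for the right-hand side of \eqref{main}.

\subsection{The Turning Time}

\begin{prop}\label{prop:upper}
$\limsup_{N\to\infty}\|X^\infty\|\leq\|\cP\|_{\cT}$.
\end{prop}

\begin{proof}
It suffices to bound the limit along an arbitrary free ultrafilter. We pass to the Hilbert space ultraproduct of the spaces $\cK$. Bounded sequences of operators act on it, with norm equal to the limit of the norms, and we keep their symbols. With $k=\lfloor2N^2t/\theta\rfloor$, define the mutually orthogonal projections
\[
Q_+(t)=U^{-k}B_\Lambda U^k,\qquad Q_-(t)=U^{-k}\bar B_\Lambda U^k .
\]
For $t<t'$, Lemmas \ref{lem:compare} and \ref{lem:forward}(a) and Proposition~\ref{prop:heat} give
\begin{gather}
Q_+(t)\leq Q_+(t'),\qquad M_\varphi(t)\ran Q_+(t)\subset\ran Q_+(t'),\label{mono}\\
M_\varphi(t')=M_{e^{|t'-t|\Delta}\varphi}(t)\quad\text{on }\ran Q_+(t).\label{law}
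\end{gather}
The same statements hold for $Q_-$ and $t'<t$. By Proposition~\ref{prop:sync}(b), $M_\varphi(t)$ is norm continuous in $t$, and $M_1(t)=M_1$. So $M_1$ commutes with every $M_\varphi(t)$.

On the eigenspaces of $M_1$ for the eigenvalues $0$ and $1$, $M_\varphi(t)$ equals $0$ and $\int\varphi$, respectively. These values belong to constant flows, so the bound holds there. Let $\cK'$ be the orthogonal complement of these two eigenspaces.

\underline{Step 1 (past and future).} Define
\[
\mathcal F_t=\bigcap_{t'>t}\bigl(\cK'\cap\ran Q_+(t')\bigr),\qquad\mathcal G_t=\overline{\bigcup_{t'>t}\bigl(\cK'\cap\ran Q_-(t')\bigr)} .
\]
These subspaces are orthogonal, and $\mathcal F_t$ increases with $t$. We claim that $\cK'=\mathcal F_t\oplus\mathcal G_t$.

Let $\psi\in\cK'$ be a unit vector orthogonal to $\mathcal G_t$, and let $t'>t$. By Lemma~\ref{lem:compare} and Proposition~\ref{prop:sync}(a), we can choose $k=k_N$, with $k\theta/(2N^2)$ in the middle third of $(t,t')$, such that
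\[
\|\Gamma\psi_k\|\to0,\qquad\langle Z_\Lambda M_1(1-M_1)\rangle_k\to0 .
\]
Let $Q_+,Q_-$ be defined as above with this $k$, and put $Q_0=1-Q_+-Q_-$. By \eqref{op} and the conservation of $M_1$, each of these three projections $Q$ satisfies $f(M_1)Q\psi=Qf(M_1)\psi$ for all Lipschitz $f$. Hence $Q\psi\in\cK'$. Again by \eqref{op}, $M_1(1-M_1)Q_0\psi=0$, so $Q_0\psi=0$. By the time reversal of Lemma~\ref{lem:forward}(a), $Q_-\psi\in\mathcal G_t$, so $\|Q_-\psi\|^2=\langle\psi,Q_-\psi\rangle=0$. Thus $\psi=Q_+\psi\in\ran Q_+(t')$. This proves the claim. Let $P_t$ be the projection of $\cK'$ onto $\mathcal F_t$.

\underline{Step 2 (the $P_t$ commute with all $M_\varphi(s)$).} Let $\psi\in\mathcal F_t$ and $s>t$. For $t<t'<s$, \eqref{law} expresses $M_\varphi(s)\psi$ as an observable at time $t'$ applied to $\psi$. By \eqref{mono}, this vector lies in $\ran Q_+(t'')$ for every $t''>t'$. So $M_\varphi(s)\mathcal F_t\subset\mathcal F_t$.

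Now let $s\leq t$, and let $\psi\in\cK'\cap\ran Q_-(t')$ with $t'>t$. In the same way, $M_\varphi(s)\psi\in\ran Q_-(t'')$ for $t<t''<t'$. So $M_\varphi(s)\mathcal G_t\subset\mathcal G_t$.

In either case, the self-adjoint operator $M_\varphi(s)$ leaves one of two complementary subspaces invariant, and hence commutes with $P_t$. By \eqref{law} and continuity, moreover,
\be\label{law2}
M_\varphi(s)=M_{e^{|s-t|\Delta}\varphi}(t)\qquad\text{on }\mathcal F_t\text{ if }s\geq t,\text{ and on }\mathcal G_t\text{ if }s\leq t .
\ee

\underline{Step 3 (the norm).} Take a partition $s_0<\dots<s_m$, of mesh $\epsilon\leq1$, of an interval containing $t_1,\dots,t_l$. The projections $P_{s_0}$, $P_{s_i}-P_{s_{i-1}}$, and $1-P_{s_m}$ decompose $\cK'$ into subspaces that reduce $X^\infty$. Assign to them the times $t_*=s_0$, $s_i$, and $s_m$, respectively. On each of these subspaces, \eqref{law2} and Proposition~\ref{prop:sync}(b) give
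\[
\bigl\|M_{\varphi_j}(t_j)-M_{e^{|t_j-t_*|\Delta}\varphi_j}(t_*)\bigr\|\leq C\sqrt\epsilon\qquad(j=1,\dots,l).
\]
The operators at the single time $t_*$ commute. Every configuration $h\in[0,1]^\Lambda$ defines a step profile $\mu$ with $M_\varphi=\langle\varphi,\mu\rangle+O(1/N)$. So $\cP$, evaluated at these operators, has norm at most $\|\cP\|_{\cT}$. The norm of a direct sum is the maximum of the norms, whence $\|X^\infty\|\leq\|\cP\|_{\cT}+C\sqrt\epsilon$. Let $\epsilon\to0$.
\end{proof}

\subsection{Proof of the Theorem and Its Corollaries}\label{sec:final}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Propositions \ref{prop:transfer} and \ref{prop:upper} give $\limsup\EEE\|X\|\leq\|\cP\|_{\cT}$.

For the lower bound, multiply wave functions in $\cK$ by $e^{-isa}$ for the \emph{bottom} variable $a$ of every stack. This unitary commutes with $H^\infty$ and $M_\varphi$, and on $\ran P_\emptyset$ it increases all ages by $s$. Letting $s\to\pm\infty$ shows that $\|X^\infty P_\emptyset\|\leq\min\{\|X^\infty B_\Lambda\|,\|X^\infty\bar B_\Lambda\|\}$ for every polynomial. By Propositions \ref{prop:transfer} and \ref{prop:heat}, deterministic unit vectors $\psi\in\Hilbert$ therefore satisfy
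\be\label{typical}
\EEE\bigl\|(M_\varphi(t)-M_{e^{|t|\Delta}\varphi})\psi\bigr\|^2\to0\qquad\text{for all }t\in\RRR .
\ee
Take a flow that attains $\|\cP\|_{\cT}$. A common shift of the $t_j$ does not change $\|X\|$, so we may assume $t_*=0$. Let $\psi$ be the basis vector in which $h_x$ is the level nearest to the mean of $\mu$ over the cube of side $1/N$ at $x/N$. Then $M_\varphi\psi=(\langle\varphi,\mu\rangle+o(1))\psi$ for all $\varphi$. By \eqref{typical}, $\EEE\|(M_{\varphi_j}(t_j)-\langle\varphi_j,\mu_{t_j}\rangle)\psi\|\to0$ for each $j$, and so $\EEE\|X\psi\|\to\|\cP\|_{\cT}$. Hence $\EEE\|X\|\to\|\cP\|_{\cT}$.

It remains to obtain one event of probability one. For $|t_j|\leq N$, both $\|X\|$ and $\|H\|$ are Lipschitz functions of the underlying standard Gaussians, with constant at most $\lambda^{-2}/q$. So each is within $1/N$ of its mean, except with probability $2e^{-q}$. Also $\EEE\|H\|\leq2n$. The grid $\lambda^3\mathbb Z\cap[-N,N]$ has at most $q$ points, and moving the $t_j$ to the nearest grid points changes $X$ by $O(N^2\lambda\|H\|)$. A union bound over $l$-tuples of grid points and the Borel--Cantelli lemma now give \eqref{main} almost surely, for all real $t_j$ at once, for each fixed $\cP$ and smooth $\varphi_j$. Since $\|M_\varphi\|\leq\|\varphi\|_\infty$, approximation by countably many $\cP$ and $\varphi_j$ finishes the proof.
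\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:measure}]
By the Stone--Weierstrass theorem, polynomials in the $\langle\varphi,\mu_t\rangle$ are dense in the separable space $C(\cT)$. Choose a subsequence along which $\langle\psi|X|\psi\rangle$ converges for a countable dense family of them. By \eqref{main}, it then converges for every $X$, the limit depends only on the associated function on $\cT$, and it is bounded by the maximum norm of that function. The limit is thus a unital functional of norm one on $C(\cT)$, that is, a probability measure.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:second}]
Every limit measure $\mathbb Q$ is concentrated on flows with $\mu_{t_1}=\nu_1$ and $\mu_{t_2}=\nu_2$. If such a flow had $t_*\geq t_2$, then $\nu_1=e^{(t_2-t_1)\Delta}\nu_2$ and so $S(\nu_1)\geq S(\nu_2)$. Therefore $t_*<t_2$, and $\mu_t=e^{(t-t_2)\Delta}\nu_2$ for $t\geq t_2$. Apply Corollary~\ref{cor:measure}, along arbitrary subsequences, to $(M_\varphi(t)-\langle\varphi,e^{(t-t_2)\Delta}\nu_2\rangle)^2$.
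\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:time}]
The integral is at most $\int_0^1\|\sum_{j=0}^{L-1}M_\varphi(j+s)^2\|\,ds$, and this norm does not depend on $s$. Every flow in $\cT$ satisfies $|\langle\varphi,\mu_t\rangle|\leq\frac12\|\varphi\|_{L^2}e^{-4\pi^2|t-t_*|}$. So the limit of the norm is at most $\|\varphi\|_{L^2}^2$ by \eqref{main}.
\end{proof}

\end{document}
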